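\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=3.3cm,right=3.3cm,top=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\del}{\partial}
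\newcommand{\db}{\bar\partial}
\newcommand{\hG}{\widehat G}
\newcommand{\wxi}{\widetilde{\Xi}_{G_\C}}
\newcommand{\rs}{r_{\rm spec}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Maximal holomorphic extensions of orbit maps and their boundary growth for arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected Lie group and $x\in\g$. We determine how far the orbit maps of a dense set of analytic vectors can be continued along $\exp(\R x)$. If $\|e^{t\ad x}\|=O(e^{\pi|t|/2})$, then every Banach representation has a dense space of analytic vectors whose orbit maps extend to a conical neighbourhood of the strip $|\Im z|<1$ and grow polynomially at its boundary. In every unitary representation with discrete kernel this condition is also necessary, and the analytic vectors in the domain of $e^{i\del\pi(x)}$ are dense if and only if all eigenvalues of $\ad x$ satisfy $|\Re\lambda|<\pi$. For semisimple groups with arbitrary center, we also prove polynomial growth at the boundary of the crown for the $K$-finite vectors of every Banach globalization.
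\end{abstract}

\tableofcontents

\section*{Introduction}

Let $(\pi,E)$ be a Banach representation of a connected Lie group $G$. By Nelson's Theorem \cite{Ne59}, the space $E^\omega$ of analytic vectors is dense. For $v\in E^\omega$ and $x\in\g$, the map $s\mapsto\pi(\exp sx)v$ extends holomorphically to some strip around $\R$. How wide can this strip be if one insists on a dense set of analytic vectors, and what happens at its boundary?

The answer is known for two opposite classes of groups. For simply connected solvable groups, Penney \cite{Pe74}, continuing work of Goodman \cite{Go69}, showed that a unitary representation has dense entire vectors exactly when $G/\ker\pi$ is of type R, i.e.\ when all its operators $\ad x$ have imaginary spectrum. For a linear semisimple group $G=K\exp(\p)$, Kr\"otz and Stanton \cite{KS04} proved that the orbit maps of $K$-finite vectors in irreducible representations extend to $\exp(i\Omega_\p)$, where
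\[
\Omega_\p:=\{x\in\p\mid \rs(\ad x)<\tfrac\pi2\}.
\]
Simon \cite{Si24} removed the linearity assumption and proved polynomial growth at $\del\Omega_\p$, which is needed in \cite{FNO23} to pass to boundary values. In the other direction, Belti\c t\u a and Neeb \cite[\S7]{BN24} sharpened Goodman's non-existence results. They showed that the width $\pi$ cannot be exceeded for the dilations in the $ax+b$-group, deduced upper bounds for semisimple groups, and discussed the problem for general Lie groups. In \cite{BN25} they introduced crown domains for Lie groups with an Euler element. There the existence of sufficiently many holomorphically extendible vectors of polynomial growth is a hypothesis, which is verified for semisimple groups, for the $ax+b$-group and under positive spectrum conditions.

In this paper we answer the question for all connected Lie groups and all $x\in\g$. The relevant condition is
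\begin{equation}\label{star}
\sup_{t\in\R}\,e^{-\pi|t|/2}\,\|e^{t\ad x}\|<\infty. \tag{$*$}
\end{equation}
Put $\sigma(x):=\max\{|\Re\lambda|\mid\lambda\in{\rm spec}(\ad x)\}$. Then \eqref{star} says that $\sigma(x)\le\frac\pi2$ and that the eigenvalues with real part $\pm\frac\pi2$ have no non-trivial Jordan blocks. It holds, for instance, for $x\in\del\Omega_\p$. For a norm on $\g_\C$ and $r>0$, consider the neighbourhood
\[
\cT_r(x):=\bigl\{(y,z)\in\g_\C\times\C\;\big|\;|e^{-(\Re z)\ad x}y|<r\,(1-|\Im z|)\bigr\}
\]
of the strip $\{0\}\times\{|\Im z|<1\}$. On its real points we define $\pi^v(y,s):=\pi(\exp y)\pi(\exp sx)v$.

\begin{mainthm}\label{thm1}
Let $G$ be a connected Lie group and let $x\in\g$ satisfy \eqref{star}. There exists $r>0$ such that every Banach representation $(\pi,E)$ of $G$ has a dense subspace of vectors $v$ for which $\pi^v$ extends to a holomorphic map $\cT_r(x)\to E$ with
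\[
\|\pi^v(y,it)\|\le C_v\,(1-|t|)^{-(\dim G+1)}\quad\text{for all}\quad (y,it)\in\cT_r(x),\ t\in\R .
\]
Moreover, the analytic vectors for which $s\mapsto\pi(\exp sx)v$ extends to a continuous map on the closed strip $|\Im z|\le1$, holomorphic in the interior, are dense in $E$.
\end{mainthm}

The condition is sharp, including the restriction on Jordan blocks, and it is sharp in each individual unitary representation.

\begin{mainthm}\label{thm2}
Let $(\pi,\cH)$ be a unitary representation with discrete kernel of a connected Lie group $G$ and let $x\in\g$.
\begin{itemize}
\item[{\rm(i)}] The following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $x$ satisfies \eqref{star}.
\item[{\rm(b)}] The vectors $v\in\cH^\omega\cap\bigcap_{|t|<1}\cD(e^{it\del\pi(x)})$ which satisfy an estimate of the form $\|e^{it\del\pi(x)}v\|\le C(1-|t|)^{-N}$ are dense.
\item[{\rm(c)}] $\cH^\omega\cap\cD(e^{i\del\pi(x)})\cap\cD(e^{-i\del\pi(x)})$ is dense.
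\end{itemize}
\item[{\rm(ii)}] $\cH^\omega\cap\cD(e^{i\del\pi(x)})$ is dense if and only if $\sigma(x)<\pi$.
\end{itemize}
\end{mainthm}

An arbitrary unitary representation is covered by passing to $G/\ker\pi$. Applying (i) to the multiples of $x$ gives the optimal form of Nelson's Theorem in the direction $x$: the supremum of all $R$ such that $\sum_k \frac{R^k}{k!}\|d\pi(x)^kv\|<\infty$ for a dense set of $v\in\cH^\omega$ equals
\[
\frac{\pi}{2\sigma(x)}\in(0,\infty].
\]

For a general Lie group there are no principal series and no $K$-finite vectors to start from, so the vectors in Theorem~\ref{thm1} have to be constructed. We obtain them from a Dirac sequence of holomorphic functions, produced by H\"ormander's $L^2$-estimates on an invariant Stein domain which plays the role of the crown. Square integrable holomorphic functions on domains with a cocompact group action were studied in \cite{GHS98}, and the use of $\db$-estimates for approximation on totally real submanifolds goes back to \cite{HW68}; our weights are of the kind used in \cite{Be09}.

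The main difficulty is to find the domain. For the $ax+b$-group it is $\{|\Im b|<\Re a\}$ (cf.\ \cite{BN25}). Its boundary is Levi flat, so that for $\sigma(x)=\frac\pi2$ there is no strict pseudoconvexity to absorb the error terms coming from further Lie brackets. In Section~\ref{sec1} we introduce coordinates in which the degenerate directions are tangent to exact holomorphic curves. We then build a plurisubharmonic function at a single scale and take its supremum along the flow of $x$. No structure theory is used. Theorem~\ref{thm1} is proved in Section~\ref{sec2}. The necessity statements in Theorem~\ref{thm2} are proved in Section~\ref{sec3} by refining the arguments of \cite{Go69,BN24} for the $ax+b$-group.

In Section~\ref{sec4} we return to semisimple groups. If the center is infinite, \cite[Thm.~1]{Si24} covers only principal series and irreducible unitary representations, because the general case rests on the Casselman--Wallach Theorem. A holomorphic Dirac sequence built from the estimates of \cite{Si24} for the Iwasawa components removes this restriction.

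\begin{mainthm}\label{thm3}
Let $G$ be a connected semisimple Lie group with arbitrary center and let $(\pi,E)$ be a Banach globalization of a Harish-Chandra module. The orbit map $\pi^v$ of every $K$-finite vector $v$ extends holomorphically to the principal crown bundle, and there are $C,N>0$ with
\begin{equation}\label{eqK}
\|\pi^v(\exp ix)\|\le C\bigl(\tfrac\pi2-\rs(\ad x)\bigr)^{-N}\quad\text{for all}\quad x\in\Omega_\p .
\end{equation}
\end{mainthm}

\section*{Notation}
\begin{itemize}
\item Banach representations are strongly continuous. We write $\del\pi(x)$ for the generator of $s\mapsto\pi(\exp sx)$, $\cD(\cdot)$ for the domain of an operator and $\rs$ for the spectral radius.
\item In Sections~\ref{sec1}, \ref{sec2} and \ref{sec4}, $G$ is simply connected. This is no restriction, since representations can be pulled back. We write $\iota:G\to G_\C$ for the canonical homomorphism into the simply connected group with Lie algebra $\g_\C$.
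\item Conjugation, $\Re$ and $\Im$ in $\g_\C$ refer to the real form $\g$. Real multilinear maps are extended complex multilinearly.
\item Along a holomorphic curve with parameter $\zeta$, we write $\del=\del/\del\zeta$ and $\db=\del/\del\bar\zeta$.
\item We abbreviate ``plurisubharmonic'' by ``psh''.
\end{itemize}

\section{A crown domain for a one-parameter subgroup}\label{sec1}

In this section and the next, $x\in\g$ satisfies \eqref{star}. We put
\[
D:=\tfrac2\pi\ad x,\qquad \alpha_s(g):=\exp(\tfrac{2s}\pi x)\,g\,\exp(-\tfrac{2s}\pi x),\qquad \hG:=G\rtimes_\alpha\R .
\]
Our aim is Theorem~\ref{thmCrown}, which provides a pseudoconvex $\hG$-invariant domain over the strip $|\Im z|<\frac\pi2$.

\subsection{The complex tube and adapted coordinates}

Group the generalized eigenspaces of $D$ according to whether the real part of the eigenvalue equals $1$, lies in $(-1,1)$, or equals $-1$. This gives a decomposition
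\[
\g=\g_+\oplus\g_\circ\oplus\g_-,\qquad\text{and we put}\quad \fu:=\g_\circ\oplus\g_- .
\]
The subspaces $\g_\pm$ are abelian, because $D$ is a derivation without eigenvalues of real part $\pm2$. By \eqref{star}, $D$ is semisimple on $\g_\pm$. Hence there is a Euclidean norm $|\cdot|_0$ on $\g$ for which the three summands are orthogonal and $e^{s(D\mp1)}$ is isometric on $\g_\pm$. We extend it to a Hermitian norm on $\g_\C$ and scale it so that $|[a,b]|_0\le|a|_0|b|_0$. We work with $|\cdot|:=\eps^{-1}|\cdot|_0$, where $\eps\in(0,1)$ will be chosen small. Then
\begin{equation}\label{eqeps}
|[a,b]|\le\eps\,|a|\,|b|\quad\text{for}\quad a,b\in\g_\C .
\end{equation}
Operator norms do not depend on $\eps$, and the unit ball shrinks to $0$ as $\eps\to0$.

Let $\cU:=\{y\in\g\mid\rs(\ad y)<\pi\}$. Since $\sin(\ad y)/\ad y$ is invertible for $y\in\cU$, the map
\[
X:=G\times\cU\to G_\C,\qquad(g,y)\mapsto\iota(g)\exp(iy),
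\]
is a local diffeomorphism. We give $X$ the induced complex structure. The group $\hG$ acts holomorphically on $M:=X\times\C$ by
\[
(g,s).\bigl((g',y'),z\bigr):=\bigl((g\,\alpha_s(g'),e^{sD}y'),\,z+s\bigr),
\]
and the natural map $M\to\hG_\C:=G_\C\rtimes\C$ is a local biholomorphism which intertwines this action with left translation. We abbreviate $s.P:=(e,s).P$. Every $P\in M$ has a unique representation
\begin{equation}\label{eqpolar}
P=\gamma.\bigl((e,y),it\bigr)\quad\text{with}\quad\gamma\in\hG,\ y\in\cU,\ t\in\R .
\end{equation}
From now on $y$ and $t=\Im z$ denote the $\hG$-invariant functions on $M$ defined by \eqref{eqpolar}. We identify $\hG$ with the totally real submanifold $\{y=0,\,t=0\}$.

\begin{defin}
For $0<r\le1$, let $M_r:=\{P\in M\mid |t|<\frac\pi2,\ |y|<r\cos t\}$. On $M_1$ we consider the holomorphic function $w:=e^{-z}$, which has positive real part. For $\xi=u+q$ with $u\in\fu$ and $q\in\g_+$, we put
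\[
\Gamma(w,\xi):=\exp(iwu)\exp(iq/w)\in G_\C .
\]
\end{defin}

\begin{lem}\label{lemCoord}
If $\eps$ is small, there are smooth maps $g:M_1\to G$ and $\xi=u+q:M_1\to\fu\oplus\g_+$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] For $P=(p,z)\in M_1$, the image of $p$ in $G_\C$ is $\iota(g(P))\,\Gamma(e^{-z},\xi(P))$.
\item[{\rm(ii)}] $\xi$ is $G$-invariant, $u(s.P)=e^{s(D+1)}u(P)$ and $q(s.P)=e^{s(D-1)}q(P)$.
\item[{\rm(iii)}] Where $\Re z=0$, one has $|\xi-\eta|\le\frac18|\eta|$ for $\eta:=y/\cos t$.
\end{itemize}
In particular, $|\xi|\le2$ where $\Re z=0$, and $|q|\le2$ on all of $M_1$.
\end{lem}

\begin{proof}
For $t\in\R$ and $\xi$ near $0$, write
\[
\Gamma(e^{-it},\xi)=\iota(g_0(t,\xi))\exp(iY(t,\xi)),
\]
with real analytic maps $g_0$ and $Y$ taking values near $e$ and $0$. Then $Y(t,0)=0$ and $d_\xi Y(t,0)=\cos t\cdot{\rm id}$. For $t=\pm\frac\pi2$, both exponents in $\Gamma$ are real, so $Y(\pm\frac\pi2,\xi)=0$. Hence $Y/\cos t$ is analytic near $[-\frac\pi2,\frac\pi2]\times\{0\}$, vanishes at $\xi=0$ and has $\xi$-derivative ${\rm id}$ there. By the Inverse Function Theorem, it has a smooth inverse $\eta\mapsto\xi(t,\eta)$ with $|\xi-\eta|\le\frac18|\eta|$ on a zero neighbourhood which does not depend on $t\in[-\frac\pi2,\frac\pi2]$. For small $\eps$ this neighbourhood contains the unit ball.

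For $P=((g',y),it)\in M_1$, put $\xi(P):=\xi(t,y/\cos t)$ and $g(P):=g'g_0(t,\xi(P))^{-1}$. Extend these maps to $M_1$ by (ii) and $g(s.P):=\alpha_s(g(P))$. Then (i) holds everywhere, because
\[
\alpha_s\bigl(\Gamma(w,u+q)\bigr)=\Gamma\bigl(e^{-s}w,\;e^{s(D+1)}u+e^{s(D-1)}q\bigr).\qedhere
\]
\end{proof}

\subsection{An estimate along holomorphic curves}

Consider a holomorphic curve in $M_1$ and regard $w,u,q$ as functions of its parameter. We define
\begin{align*}
L_u&:=\del\db\bigl(\Re(w)\,u\bigr)=\Re(w)\,\del\db u+\Re(\del w\,\db u),\\
L_q&:=\del\db\bigl(\Re(1/w)\,q\bigr)=\Re(1/w)\,\del\db q-\Re(w^{-2}\del w\,\db q),\\
L&:=L_u+L_q,\qquad \cE:=|\del w|^2+|\del u|^2+|\del q/w|^2 .
\end{align*}
If $\g$ is abelian, then $L=0$. In general $L$ is quadratic in the first derivatives. The point of the next proposition is the factor $\Re w$, together with uniformity as $w\to0$.

\begin{prop}\label{propKey}
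For every $R>0$ there is $C_R>0$ such that the following holds for all sufficiently small $\eps$. At every point of a holomorphic curve in $M_1$ at which $|w|\le2$ and $|u|\le R$, one has
\[
|L|\le C_R\,\eps\,\Re(w)\,\cE .
\]
\end{prop}

\begin{proof}
All implied constants depend only on $R$. Note that $|\del\xi|=|\db\xi|=O(\cE^{1/2})$.

\emph{Step 1: The structure equation.} Let $\Lambda=\Lambda(w,\xi):\g\to\g_\C$ be the right logarithmic derivative $(d_\xi\Gamma)\Gamma^{-1}$ at fixed $w$. As $\g_+$ is abelian,
\[
\Lambda(\dot u+\dot q)=\frac{e^{iw\ad u}-1}{\ad u}\,\dot u+\frac iw\,e^{iw\ad u}\dot q .
\]
We write $\bar\Lambda$ for the complex linear extension of the conjugate map, $\Lambda_w$ for the $w$-derivative, and $\Lambda'(a)$ for the $\xi$-derivative in the direction $a$. The Maurer--Cartan equation for $\xi\mapsto\Gamma(w,\xi)$ reads
\begin{equation}\label{eqMC}
\Lambda'(a)b=\Lambda'(b)a+[\Lambda a,\Lambda b].
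\end{equation}
Let $\theta=g^{-1}dg$ along the curve. The maps $\iota(g)\Gamma(w,\xi)$ and $w$ are holomorphic along the curve, and $\Gamma$ is holomorphic in $w$. Hence $\theta(\db)=-\Lambda\db\xi$, and since $\theta$ is real, $\theta(\del)=-\bar\Lambda\del\xi$. The Maurer--Cartan equation for $\theta$ therefore gives
\[
\del(\Lambda\db\xi)-\db(\bar\Lambda\del\xi)-[\bar\Lambda\del\xi,\Lambda\db\xi]=0 .
\]
We expand the derivatives and apply \eqref{eqMC} with $a=\del\xi$ and $b=\db\xi$. With $B:=\Lambda-\bar\Lambda$, the result is
\begin{equation}\label{eqStruct}
2i\Im\bigl(\Lambda\,\del\db\xi+\del w\,\Lambda_w\db\xi\bigr)+B'(\db\xi)\del\xi+[B\del\xi,\Lambda\db\xi]=0 .
\end{equation}

\emph{Step 2: Splitting off the abelian part.} Write $\Lambda=\Lambda_0+A$, where $\Lambda_0(\dot u+\dot q)=iw\dot u+i\dot q/w$ and
\[
A(\dot u+\dot q)=\sum_{k\ge2}\frac{(iw)^k}{k!}(\ad u)^{k-1}\dot u-\sum_{k\ge1}\frac{(iw)^{k-1}}{k!}(\ad u)^k\dot q .
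\]
The operator $A$ is entire in $w$ and independent of $q$. By \eqref{eqeps}, $A$ and its derivatives of order $\le2$ in $(w,u)$ are $O(\eps)$ for $|w|\le2$ and $|u|\le R$, and
\begin{equation}\label{eqA}
|A(\dot u+\dot q)|=O\bigl(|w|^2|\dot u|+|\dot q|\bigr).
\end{equation}
As $A$ is a power series in $iw$ with real coefficients, $\bar A(w)=A(-\bar w)=A(w-2\Re w)$. By Taylor's formula, the real operator $S:=\Im(A)/\Re w$ satisfies
\begin{equation}\label{eqS}
S=O(\eps),\qquad S'=O(\eps),\qquad A_w=iS+O(\eps\Re w).
\end{equation}
Moreover,
\begin{equation}\label{eqB}
B(\dot u+\dot q)=2i\Re(w)\bigl(\dot u+|w|^{-2}\dot q+S(\dot u+\dot q)\bigr).
\end{equation}

\emph{Step 3: The first term of \eqref{eqStruct}.} The contribution of $\Lambda_0$ to $\Im(\cdots)$ is exactly $L$. By \eqref{eqS}, the contribution of $A$ is
\[
S\bigl(\Re(w)\,\del\db\xi+\Re(\del w\,\db\xi)\bigr)+O(\eps\Re(w)\cE).
\]
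Using $1+\bar w/w=2\Re(w)/w$, we find
\[
\Re(w)\,\del\db\xi+\Re(\del w\,\db\xi)=L_u+|w|^2L_q+2\Re(w)\Re\bigl(\del w\,\db q/w\bigr).
\]
So the first term of \eqref{eqStruct} equals $2iL+O(\eps|L|)+O(\eps\Re(w)\cE)$.

\emph{Step 4: The remaining terms.} By \eqref{eqS} and \eqref{eqB}, $B'(\db\xi)\del\xi=O(\eps\Re(w)\cE)$. Since $[\del q,\db q]=0$, we have
\[
[B\del\xi,\Lambda\db\xi]=2i\Re(w)\Bigl([\del u+S\del\xi,\Lambda\db\xi]+|w|^{-2}[\del q,\,iw\db u+A\db\xi]\Bigr).
\]
Both entries of the first bracket are $O(\cE^{1/2})$. By \eqref{eqA}, both entries of the second bracket are $O(|w|\cE^{1/2})$. By \eqref{eqeps}, the whole expression is $O(\eps\Re(w)\cE)$.

Altogether $|L|=O(\eps|L|)+O(\eps\Re(w)\cE)$, and for small $\eps$ the first term can be absorbed.
\end{proof}

\subsection{Construction of the crown}

Let $\delta_s:=e^{s(D+1)}|_\fu$. The eigenvalues of $D+1$ have real part in $(0,2)$ on $\g_\circ$ and real part $0$ on $\g_-$. Hence $e^{-2s}\|\delta_s\|\to0$ as $s\to\infty$, and $|\delta_su|\to\infty$ whenever $u\notin\g_-$. We fix $T>0$ with $\|\delta_T\|\le\frac12e^{2T}$ and put
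\[
R:=1+\max\Bigl(5e^{2T},\ 2\max_{0\le s\le T}\|\delta_s\|\Bigr),\qquad F(u):=\sqrt{1+|u|^2}-5 .
\]
The numbers $T$ and $R$ do not depend on $\eps$.

\begin{lem}\label{lemPhi}
If $\eps$ is small, then
\[
\varphi:=\Re(1/w)\,|q|^2+\Re(w)\bigl(F(u)+|w|^2\bigr)
\]
is psh on the open subset $\{|w|<2,\ |u|<R\}$ of $M_1$.
\end{lem}

\begin{proof}
Along a holomorphic curve, $\Re w$ and $\Re(1/w)=\Re(w)/|w|^2$ are harmonic, and $\del\db(\Re(w)|w|^2)=2\Re(w)|\del w|^2$. Therefore
\[
\del\db\varphi=\Re(w)\Bigl(2|\del q/w|^2+F''(u)(\del u,\db u)+2|\del w|^2\Bigr)+2\langle q,L_q\rangle+F'(u)L_u .
\]
We have $F''(u)\ge(1+R^2)^{-3/2}$, $|F'(u)|\le1$ and $|q|\le2$. Thus
\[
\del\db\varphi\ge(1+R^2)^{-3/2}\Re(w)\cE-5|L|,
\]
which is non-negative for small $\eps$ by Proposition~\ref{propKey}.
\end{proof}

For $\xi=u+q$ with $|\xi|\le2$ and $s\ge0$, put
\[
j(u,s):=e^{-2s}\bigl(F(\delta_su)+e^{-2s}\bigr),\qquad J(\xi):=|q|^2+\sup_{s\ge0}j(u,s).
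\]
As $s\to\infty$, $j(u,s)$ tends to $0$ uniformly in $u$. So $J$ is continuous and $J(\xi)\ge|q|^2$. Since $j(0,s)<0$ for all $s\ge0$, while $j(u,s)>0$ for large $s$ if $u\notin\g_-$, we obtain
\begin{equation}\label{eqJ}
J(0)=0\qquad\text{and}\qquad J(\xi)>0\quad\text{for}\quad\xi\notin\g_- .
\end{equation}
Let $\Theta_+:M_1\to[0,\infty)$ be the continuous $\hG$-invariant function which equals $J\circ\xi$ where $\Re z=0$.

\begin{prop}\label{propTheta}
The function $\Re(e^z)\,\Theta_+$ is psh on $M_1$.
\end{prop}

\begin{proof}
For $P=(p,z)\in M_1$, let $u_0+q_0:=\xi((-\Re z).P)$. By Lemma~\ref{lemCoord}(ii),
\[
e^{-s}\varphi(s.P)=\Re(e^z)\bigl(|q_0|^2+j(u_0,s+\Re z)\bigr)\quad\text{for}\quad s\ge-\Re z .
\]
Hence $\Re(e^z)\Theta_+$ is the locally uniform limit, as $m\to\infty$, of the continuous functions
\[
\Phi_m(P):=\max_{-\Re z\le s\le m}e^{-s}\varphi(s.P),\quad\text{defined for}\quad\Re z>1-m .
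\]
It suffices to show that $\Phi_m$ is psh. Fix $P$, let $s_0$ be a point at which the maximum is attained, and put $s_1:=s_0+\Re z$ and $u_1:=\delta_{s_1}u_0=u(s_0.P)$.

First, $s_1>0$. Indeed, $j(u_0,0)\le\sqrt5-4<-1$, whereas $j(u_0,1)\ge-4e^{-2}>-1$.

Secondly, $|u_1|<R$. For $s_1\le T$ this follows from $|u_0|\le2$. For $s_1>T$, maximality gives $j(u_0,s_1-T)\le j(u_0,s_1)$, and hence
\[
2|u_1|-5e^{2T}\le e^{2T}\bigl(|\delta_{-T}u_1|-5\bigr)\le F(u_1)+1\le|u_1| .
\]
Thus $|u_1|\le5e^{2T}$.

At $s_0.P$ we therefore have $|w|=e^{-s_1}<1$ and $|u|<R$. By Lemma~\ref{lemPhi}, the function $P'\mapsto e^{-s_0}\varphi(s_0.P')$ is psh near $P$. Since $-\Re z<s_0\le m$, it is at most $\Phi_m$ near $P$, with equality at $P$. So $\Phi_m$ satisfies the sub-mean value inequality on all small circles centered at $P$. As $P$ was arbitrary, $\Phi_m$ is psh.
\end{proof}

\begin{thm}\label{thmCrown}
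If $\eps$ is small, there are $r>0$, a $\hG$-invariant domain $\Xi_x$ with $M_r\subseteq\Xi_x\subseteq M_1$, and a continuous $\hG$-invariant psh function $\beta:\Xi_x\to\R$ whose sublevel sets are compact modulo $\hG$.
\end{thm}

\begin{proof}
Replacing $x$ by $-x$ and $z$ by $-z$ interchanges $\g_+$ and $\g_-$ and does not change $y$ or $M_1$. So we obtain a second continuous invariant function $\Theta_-\ge0$ for which $\Re(e^{-z})\Theta_-$ is psh.

By \eqref{eqJ} and compactness, there is $c>0$ such that $J(\xi)\le c$ implies $|\pr_{\g_\circ+\g_+}\xi|\le\frac18$. By Lemma~\ref{lemCoord}(iii), $\Theta_+\le c$ then implies $|\pr_{\g_\circ+\g_+}\eta|\le\frac14$, where $\eta=y/\cos t$. After decreasing $c$, the inequality $\Theta_-\le c$ likewise implies $|\pr_{\g_\circ+\g_-}\eta|\le\frac14$. Thus
\begin{equation}\label{eqhalf}
\Theta_+\le c\ \text{ and }\ \Theta_-\le c\quad\Longrightarrow\quad|y|\le\tfrac12\cos t .
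\end{equation}
Since $J$ is continuous with $J(0)=0$, Lemma~\ref{lemCoord}(iii) also shows that $\Theta_\pm<c$ on $M_r$ for some $r>0$. Let $\Xi_x$ be the component of $\{\Theta_+<c,\ \Theta_-<c\}$ containing $M_r$, and put
\begin{align*}
\beta&:=-\log\bigl(\Re(e^z)(c-\Theta_+)\bigr)-\log\bigl(\Re(e^{-z})(c-\Theta_-)\bigr)\\
&\phantom{:}=-2\log\cos t-\log(c-\Theta_+)-\log(c-\Theta_-).
\end{align*}
The functions $\Re(e^{\pm z})(\Theta_\pm-c)$ are negative and psh, so the first line shows that $\beta$ is psh. The second line shows that $\beta$ is invariant, and that $\cos t$ and $c-\Theta_\pm$ are bounded away from $0$ on each sublevel set. By \eqref{eqhalf}, the sublevel sets correspond to compact sets of pairs $(y,t)$.
\end{proof}

\section{Holomorphic Dirac sequences}\label{sec2}

We now construct holomorphic functions on $\Xi_x$ which decay at a prescribed exponential rate along the orbits of $\hG$ and concentrate at the identity. We put $d:=\dim\hG=\dim G+1$.

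\subsection{Plurisubharmonic weights}

The set $Q:=\{|y|\le1,\ |t|\le\frac\pi2\}\subseteq M$ contains $\Xi_x$ and is compact modulo $\hG$.

\begin{lem}\label{lemPsi}
If $\eps$ is small and $b$ is large, the invariant function $\psi:=|y|^2+bt^2$ is strictly psh on a neighbourhood of $Q$.
\end{lem}

\begin{proof}
On $X$, the $G$-invariant function $(g,y)\mapsto|y|^2$ vanishes to second order along the totally real submanifold $G$, with positive definite normal Hessian. It is therefore strictly psh near $G$, hence for $|y|\le1$ if $\eps$ is small. By invariance, the Levi form of the function $|y|^2$ on $M$ is positive definite on $\ker dz$ at all points of $Q$. The Levi form of $t^2$ is $\frac12|dz|^2$. Now use the compactness of $Q$ modulo $\hG$.
\end{proof}

From now on $\eps$ and $b$ are fixed. Lengths, balls and the volume $dV$ refer to the invariant K\"ahler form $\omega:=i\del\db\psi$.

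Let $|\gamma|$ be the distance from $e$ to $\gamma$ for a left invariant Riemannian metric on $\hG$. For a non-negative test function $\chi_0$ with left Haar integral $1$, put
\[
\ell(\gamma):=\int_{\hG}|\gamma\gamma'|\,\chi_0(\gamma')\,d\gamma' .
\]
Then $\ell$ is smooth and $\ell(\gamma)-|\gamma|$ is bounded. A left invariant derivative of $\ell$ of positive order is given by the same integral, with $\chi_0$ replaced by a test function of integral zero. It is bounded, because $\bigl||\gamma\gamma'|-|\gamma|\bigr|\le|\gamma'|$.

We regard $\ell$ as a function on $M$ by means of \eqref{eqpolar}. The functions $P\mapsto\ell(\gamma.P)-\ell(\gamma)$ are then bounded in $C^2$ on compact sets, uniformly in $\gamma$. Hence there is $b_1>0$ with
\begin{equation}\label{eqell}
-b_1\omega\le i\del\db\ell\le b_1\omega\quad\text{on}\quad Q .
\end{equation}
It follows that $\beta+\ell+(b_1+1)\psi$ is a continuous strictly psh exhaustion function on $\Xi_x$. A complex manifold carrying such a function is Stein \cite{Na62}. Thus $\Xi_x$ is a Stein manifold.

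\subsection{Solving the $\db$-equation}

We use H\"ormander's Theorem \cite{Ho65} in the following form (cf.\ \cite[Thm.~4.1]{De82}). Let $\omega$ be a K\"ahler form on a Stein manifold of dimension $d$ and let $\Psi$ be a smooth function with $i\del\db\Psi\ge\omega$. If $\mu$ is a $\db$-closed $(d,1)$-form with $\int|\mu|^2e^{-\Psi}dV<\infty$, then $\mu=\db h$ for a $(d,0)$-form $h$ with
\[
\int|h|^2e^{-\Psi}dV\le\int|\mu|^2e^{-\Psi}dV .
\]
A left invariant holomorphic volume form on $\hG_\C$ pulls back to $M$, and its length is bounded above and below on $Q$. So on $\Xi_x$ the theorem also holds for $(0,1)$-forms, with a constant independent of $\Psi$.

\begin{prop}\label{propDirac}
For every $\nu>0$ there are holomorphic functions $f_k$ on $\Xi_x$, $k\in\N$, with the following properties.
\begin{itemize}
\item[{\rm(i)}] $|f_k|\le C_k(\cos t)^{-d}e^{-\nu\ell}$ on $M_{r/2}$.
\item[{\rm(ii)}] There are test functions $f_k^0\ge0$ on $\hG$, supported in a fixed compact set and with right Haar integral $1$, which converge to the Dirac measure at $e$ and satisfy
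\[
\lim_{k\to\infty}\ \sup_{\hG}\,e^{\nu\ell}|f_k-f_k^0|=0 .
\]
\end{itemize}
\end{prop}

\begin{proof}
Choose a holomorphic chart $\zeta=(\zeta_1,\dots,\zeta_d)$ centered at $e\in\hG$ in which $\hG$ is given by $\Im\zeta=0$. After rescaling $\zeta$, we find $a>0$ such that the ball $|\zeta|<3a$ lies in $\Xi_x$ and $\psi\ge4|\Im\zeta|^2$ on it. With $\zeta^2:=\sum_j\zeta_j^2$, we then have
\begin{equation}\label{eqGauss}
|e^{-k\zeta^2}|^2e^{-k\psi}\le e^{-2k|\zeta|^2}.
\end{equation}
Let $\chi\ge0$ be a cut-off function supported in $|\zeta|\le2a$ and equal to $1$ for $|\zeta|\le a$. By \eqref{eqell}, the weight
\[
\Psi_k:=-2\nu\ell+(2\nu b_1+1+k)\psi
\]
satisfies $i\del\db\Psi_k\ge\omega$. As $\psi$ is bounded on $\Xi_x$, H\"ormander's Theorem and \eqref{eqGauss} yield functions $h_k$ with
\begin{equation}\label{eqL2}
\db h_k=e^{-k\zeta^2}\db\chi\qquad\text{and}\qquad\int_{\Xi_x}|h_k|^2e^{2\nu\ell-k\psi}dV\le Ce^{-2ka^2},
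\end{equation}
where $C$ does not depend on $k$. Let $c_k$ be the right Haar integral of $\chi e^{-k\zeta^2}$ over $\hG$. It is of order $k^{-d/2}$. We define
\[
f_k:=c_k^{-1}\bigl(\chi e^{-k\zeta^2}-h_k\bigr),\qquad f_k^0:=c_k^{-1}\chi e^{-k\zeta^2}\big|_{\hG}.
\]
Then $f_k$ is holomorphic, $h_k$ is smooth, and $\int_{\Xi_x}|f_k|^2e^{2\nu\ell}dV<\infty$.

(i) The functions $y$ and $t$ have bounded differentials on $Q$. So there is $c>0$ such that, for every $P\in M_{r/2}$, the ball of radius $c\cos t$ around $P$ lies in $M_r$. The oscillation of $\ell$ on these balls is uniformly bounded. Since $Q$ is compact modulo $\hG$, the mean value inequality holds on them with a uniform constant, and it gives
\[
|f_k(P)|^2\le C(\cos t)^{-2d}e^{-2\nu\ell(P)}\int_{\Xi_x}|f_k|^2e^{2\nu\ell}dV .
\]

(ii) Let $U$ be a relatively compact coordinate ball around $e$ in $\Xi_x$ on which $\psi\le a^2$. Applying the Bochner--Martinelli formula after multiplication by a cut-off function, and translating, we obtain
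\[
|h_k(\gamma)|^2\le C\Bigl(\int_{\gamma.U}|h_k|^2dV+\sup_{\gamma.U}|\db h_k|^2\Bigr)\quad\text{for all}\quad\gamma\in\hG .
\]
We have $\psi\le a^2$ on $\gamma.U$. By \eqref{eqL2}, the integral is at most $Ce^{-ka^2}e^{-2\nu\ell(\gamma)}$. By \eqref{eqGauss}, the supremum is at most $Ce^{-ka^2}$, and it vanishes for $\gamma$ outside a fixed compact set. Hence $e^{\nu\ell}|f_k-f_k^0|\le Ck^{d/2}e^{-ka^2/2}$ on $\hG$.
\end{proof}

\subsection{The Extension Theorem}

The following standard regularization turns polynomial growth into continuity up to the boundary.

\begin{lem}\label{lemSmooth}
Let $v\in E^\omega$ and suppose that $s\mapsto\pi(\exp sx)v$ extends to a holomorphic map $f$ on $|\Im z|<1$ with $\|f(it)\|\le C(1-|t|)^{-N}$. Then $v$ is a limit of analytic vectors for which this extension exists and is continuous on $|\Im z|\le1$.
\end{lem}

\begin{proof}
We may assume $N\in\N$. For $\phi\in C_c^\infty(\R)$, let $v_\phi:=\int\phi(s)\pi(\exp sx)v\,ds$. These vectors approximate $v$. They are analytic, because
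\[
\pi(\exp y)v_\phi=\int\phi(s)\,\pi(\exp sx)\,\pi\bigl(\exp(e^{-s\ad x}y)\bigr)v\,ds
\]
extends holomorphically to small $y\in\g_\C$. The orbit map of $v_\phi$ along $x$ extends to $f_\phi(z):=\int\phi(s)f(z+s)\,ds$, and $f_\phi^{(k)}=(-1)^kf_{\phi^{(k)}}$. So $f_\phi^{(N+2)}$ is $O((1-|\Im z|)^{-N})$, locally uniformly in $\Re z$. Integrating $N+1$ times in the imaginary direction shows that $f_\phi'$ is bounded, locally uniformly in $\Re z$. Hence $f_\phi$ extends continuously to the closed strip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The formula $\hat\pi(g,s):=\pi(g\exp(\frac{2s}\pi x))$ defines a representation of $\hG$. Let $d_r\gamma$ be the right Haar measure. Both $\|\hat\pi(\gamma)^{-1}\|$ and the measure of balls grow at most exponentially (cf.\ \cite{Ga60}). So we can choose $\nu$ with
\[
\int_{\hG}e^{-\nu\ell(\gamma)}\|\hat\pi(\gamma)^{-1}\|\,d_r\gamma<\infty .
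\]
For $v_0\in E$ and $f_k$ as in Proposition~\ref{propDirac}, put
\[
V_k(P):=\int_{\hG}f_k(\gamma.P)\,\hat\pi(\gamma)^{-1}v_0\,d_r\gamma\quad\text{for}\quad P\in M_{r/2},\qquad v_k:=V_k(e).
\]
By Proposition~\ref{propDirac}(i), the integral converges locally uniformly, so that $V_k$ is holomorphic, and
\begin{equation}\label{eqV}
\|V_k((e,y),it)\|\le C_k'(\cos t)^{-d}\quad\text{for}\quad|y|<\tfrac r2\cos t .
\end{equation}
Right invariance of the measure gives $V_k(\gamma.P)=\hat\pi(\gamma)V_k(P)$. Thus $V_k$ extends the $\hG$-orbit map of $v_k$. By Proposition~\ref{propDirac}(ii), $v_k\to v_0$.

It remains to change coordinates. For small $y\in\g_\C$, the element $\exp y\in G_\C$ lifts to a point $p(y)=(g(y),Y(y))\in X$ near $(e,0)$ with $|Y(y)|\le2|y|$. If $r'>0$ is small, then
\[
(y,s+it)\mapsto s.\bigl(p(e^{-sD}y),it\bigr),\qquad\text{for}\quad|t|<\tfrac\pi2,\quad|e^{-sD}y|<r'\cos t,
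\]
takes values in $M_{r/2}$. It is a continuous lift of the holomorphic map $(y,z)\mapsto(\exp y,z)\in\hG_\C$, and hence is holomorphic. We compose it with $V_k$ and replace $z$ by $\frac\pi2z$. Since $\cos(\frac\pi2t)\ge1-|t|$ for $|t|\le1$, this gives a holomorphic extension of $\pi^{v_k}$ to $\cT_{r'}(x)$. The growth estimate follows from \eqref{eqV}, because $g(y)$ stays in a compact set. The number $r'$ does not depend on $\pi$. The last assertion of the theorem follows from Lemma~\ref{lemSmooth}.
\end{proof}

\section{Sharpness in unitary representations}\label{sec3}

In this section $(\pi,\cH)$ is unitary, $x\in\g$ is arbitrary and $U_s:=\pi(\exp sx)$. As in \cite{Go69} and \cite[\S7]{BN24}, the obstruction is that analytic vectors have doubly exponentially decreasing spectral components along the flow. We keep track of the precise rate.

\subsection{Spectral decay of analytic vectors}

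Suppose that $\sigma:=\sigma(x)>0$ is the real part of an eigenvalue of $\ad x$. Let $\fb\subseteq\g$ consist of the real points of the sum of all generalized eigenspaces with real part $\sigma$. It is a non-zero abelian subalgebra. Let $D_n$ be the nilpotent part of $\ad x|_\fb$, and let $m\ge0$ be maximal with $D_n^m\ne0$. Let $P$ be the spectral measure on $\fb^*$ with $\pi(\exp y)=\int e^{i\lambda(y)}dP(\lambda)$ for $y\in\fb$.

\begin{lem}\label{lemDecay}
Let $v\in\cH^\omega$ and let $Z\subseteq\{\lambda\in\fb^*\mid\lambda\circ D_n^m\neq0\}$ be compact. Then there are $C,c>0$ such that
\[
\|P(Z)U_sv\|\le C\exp(-c\,s^me^{\sigma s})\quad\text{for all large } s .
\]
\end{lem}

\begin{proof}
The vector $v$ is analytic for each element of a basis of $\fb$. By the Spectral Theorem, there are $C,a>0$ with $\|P(\{|\lambda|\ge R\})v\|\le Ce^{-aR}$ for all $R>0$. We have $U_{-s}P(Z)U_s=P(Z\circ e^{s\ad x})$. On $\fb$, the operator $e^{s\ad x}$ is the product of $e^{\sigma s}e^{sD_n}$ with a bounded one-parameter group. Hence $|\lambda\circ e^{s\ad x}|\ge c's^me^{\sigma s}$ for all $\lambda\in Z$ and all large $s$, and the assertion follows.
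\end{proof}

\begin{prop}\label{propFixed}
A vector $v\in\cH^\omega$ is fixed by $\exp(D_n^m\fb)$ in each of the following cases.
\begin{itemize}
\item[{\rm(i)}] $v\in\cD(e^{i\del\pi(x)})\cap\cD(e^{-i\del\pi(x)})$, and either $\sigma>\frac\pi2$, or $\sigma=\frac\pi2$ and $m\ge1$.
\item[{\rm(ii)}] $v\in\cD(e^{i\del\pi(x)})\cup\cD(e^{-i\del\pi(x)})$ and $\sigma\ge\pi$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Z$ be as in Lemma~\ref{lemDecay}, let $v'\in\cH$ and put $f(s):=\langle v',P(Z)U_sv\rangle$, the scalar product being linear in the second argument. It suffices to show that $f=0$. Then the spectral measure of $v$ is concentrated on the annihilator of $D_n^m\fb$.

(i) The function $f$ extends to a bounded continuous function on $|\Im z|\le1$ which is holomorphic in the interior. In the variable $a=e^{\pi z/2}$ it is bounded on the right half-plane, and by Lemma~\ref{lemDecay} it decreases faster than every exponential as $a\to+\infty$. For $k>0$, the function $e^{ka}f$ is therefore bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of Theorem it is bounded in both quadrants. The maximum principle in the half-plane then gives $|e^{ka}f|\le\sup|f|$. Letting $k\to\infty$, we get $f=0$.

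(ii) In the variable $a=e^{\pi z}$, the function $f$ is bounded and holomorphic on the upper or the lower half-plane. Its boundary values satisfy $|f|\le Ce^{-ca}$ for large $a>0$. So $\int_\R(1+a^2)^{-1}\log|f|\,da=-\infty$, which forces $f=0$.
\end{proof}

\subsection{The optimal strips}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) Theorem~\ref{thm1} shows that (a) implies (b). The proof of Lemma~\ref{lemSmooth} does not use \eqref{star}, and it shows that (b) implies (c). If \eqref{star} fails, then Proposition~\ref{propFixed}(i) applies to $x$ or to $-x$. If (c) held, then $\exp(D_n^m\fb)$ would act trivially, which is impossible because $\ker\pi$ is discrete.

(ii) If $\sigma(x)\ge\pi$, then Proposition~\ref{propFixed}(ii), applied to $x$ or $-x$, shows in the same way that the space is not dense.

Now let $\sigma(x)<\pi$. Choose $b\in(0,1)$ with $\sigma(x)<\pi b$ and put $x':=x/(2b)$. Then $\sigma(x')<\frac\pi2$, so $x'$ satisfies \eqref{star}. Let $\mathcal V$ be the space of all $v$ for which $\pi^v$, formed with $x'$, extends holomorphically to $\cT_r(x')$ for some $r>0$. It is invariant under $\pi(\exp\R x')$, and dense by Theorem~\ref{thm1}. For $v\in\mathcal V$ put $v^\flat:=\pi^v(0,-ib)$. By analytic continuation,
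\[
\pi(\exp y)v^\flat=\pi^v(y,-ib)\qquad\text{and}\qquad U_sv^\flat=\pi^v(0,2bs-ib)
\]
for small $y\in\g$ and all $s\in\R$. The first identity shows that $v^\flat\in\cH^\omega$. The right hand side of the second is holomorphic near $0\le\Im s\le1$, so $v^\flat\in\cD(e^{i\del\pi(x)})$. If $v'$ is orthogonal to all $v^\flat$, then the invariance of $\mathcal V$ gives $\langle v',\pi^v(0,s-ib)\rangle=0$ for all real $s$ and all $v\in\mathcal V$. Hence $\langle v',v\rangle=0$ by analytic continuation, and $v'=0$.
\end{proof}

\begin{ex}
(a) If $\ad h$ is diagonalizable with eigenvalues in $\{-1,0,1\}$, then $\frac\pi2h$ satisfies \eqref{star}. This applies to the boosts in the Poincar\'e group, with no assumption on the energy spectrum.

(b) Let $G={\rm Sym}^k(\R^2)\rtimes{\rm SL}(2,\R)$ with $k\ge2$, and $h=\frac12{\rm diag}(1,-1)$. Then $\sigma(h)=\frac k2$, so the optimal half-width for $h$ is $\frac\pi k$, and it is attained. For $k\ge3$ it is smaller than the value $\frac\pi2$ given by the crown of the Levi factor.

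(c) In $\mathfrak{sl}(3,\R)$, let $h=\frac13{\rm diag}(1,1,-2)$. The elements $\frac\pi2h$ and $\frac\pi2(h+E_{12})$ have the same adjoint spectrum. The conditions of Theorem~\ref{thm2}(i) hold for the first and fail for the second.
\end{ex}

\section{$K$-finite vectors in Banach representations}\label{sec4}

Let $G=K\exp(\p)=KAN$ be a simply connected semisimple Lie group with center $Z$, so that $K/Z$ is compact. In this case a holomorphic Dirac sequence can be written down explicitly.

\subsection{The complexified Iwasawa components}

Let $\kappa:G\to K$ and $H:G\to\fa$ be the Iwasawa projections and $\rho$ the half-sum of the positive restricted roots with multiplicities. The principal crown bundle $\wxi$ is the universal covering of $\iota(G)\exp(i\Omega_\p)K_\C$. It contains $G$ as a totally real submanifold and carries a left $G$-action. We use two facts from \cite{Si24}, the first of which is due to \cite[Thm.~1.8]{KS04} for linear groups.

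\begin{itemize}
\item[(I1)] The maps $(p,k)\mapsto\kappa(p^{-1}k)$ and $(p,k)\mapsto H(p^{-1}k)$ extend from $G\times K$ to analytic maps from $\wxi\times K$ to $\widetilde K_\C=K\exp(i\fk)$ and $\fa_\C$, which are holomorphic in $p$ (\cite[\S2.3]{Si24}).
\item[(I2)] There are $C,N>0$ with the following property. If $x\in\Omega_\p$, $k\in K$ and $\kappa(\exp(-ix)k)\in K\exp(iY)$ with $Y\in\fk$, then both $e^{|Y|}$ and $e^{|\Re H(\exp(-ix)k)|}$ are at most $C\bigl(\frac\pi2-\rs(\ad x)\bigr)^{-N}$ (\cite[Thm.~2]{Si24}).
\end{itemize}

In \cite{Si24} the bound for $Y$ is reduced to the bound for $H$. The latter can also be read off from the \L ojasiewicz inequality: for a fundamental spherical weight $\lambda$, the function $e^{2\lambda(H(\exp(-ix)k))}$ extends real analytically to $\fa\times K/Z$ and has no zeros with $x\in\Omega_\p$.

By analytic continuation from $p\in G$, we have, for $g\in G$ and $p\in\wxi$,
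\begin{equation}\label{eqCoc}
\kappa((gp)^{-1}k)=\kappa\bigl(p^{-1}\kappa(g^{-1}k)\bigr),\qquad H((gp)^{-1}k)=H\bigl(p^{-1}\kappa(g^{-1}k)\bigr)+H(g^{-1}k).
\end{equation}
Using the normalized Haar measure, we define a holomorphic function on $\wxi$ by
\[
\Phi(p):=\int_{K/Z}2\rho\bigl(H(p^{-1}k)\bigr)\,dk .
\]

\begin{lem}\label{lemBus}
The function $\Phi|_G$ is $K$-biinvariant and vanishes on $K$. For $0\ne X\in\p$ one has $\Phi(\exp X)>0$, and there is $c>0$ with $\Phi(\exp X)\ge c|X|$ for $|X|\ge1$.
\end{lem}

\begin{proof}
The first assertion is clear. Give $\bigwedge\g$ a $K$-invariant scalar product for which $\p$ acts symmetrically, and let $e_0$ be a unit vector in $\bigwedge^{\dim\n}\n$. Then $\|ge_0\|=e^{2\rho(H(g))}$, so that
\[
\Phi(\exp sX)=\int_{K/Z}\log\|\exp(-sX)ke_0\|\,dk .
\]
Each integrand is convex in $s$. The first derivative of the integral at $s=0$ is a $K$-invariant linear form on $\p$, hence zero. The second derivative at $s=0$ vanishes only if every $ke_0$ is an eigenvector of $X$. In that case all elements of $\Ad(K)X$ normalize $\n$ and therefore lie in $\fa$. Then $[\fk,X]$ is both contained in $\fa$ and orthogonal to $\fa$, so that $X=0$. The assertions now follow from convexity and the compactness of the unit sphere of $\p$.
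\end{proof}

\subsection{Polynomial growth at the boundary of the crown}

\begin{prop}\label{propK}
Let $(\pi,E)$ be any Banach representation of $G$ and let $W\subseteq E$ be a finite-dimensional $K$-invariant subspace on which $K$ acts unitarizably. Then the inclusion $W\to E$ is a limit of $K$-equivariant linear maps $T_m:W\to E$ such that the orbit map of every $v\in T_m(W)$ extends holomorphically to $\wxi$ and satisfies \eqref{eqK}.
\end{prop}

\begin{proof}
Let $\tau$ be the holomorphic representation of $\widetilde K_\C$ on $W$ extending $\pi|_K$. For large $m$, let $c_m:=\int_{G/Z}e^{-m\Phi(g)}dg$, which is finite by Lemma~\ref{lemBus}. For $v_0\in W$ and $p\in\wxi$, put
\[
V_m(p):=c_m^{-1}\int_{G/Z}e^{-m\Phi(gp)}\,\pi(g)^{-1}\,\tau\bigl(\kappa((gp)^{-1})\bigr)^{-1}v_0\,dg,\qquad T_mv_0:=V_m(e).
\]
The integrand is $Z$-invariant. By \eqref{eqCoc}, its norm is at most
\begin{equation}\label{eqInt}
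e^{-m\Phi(g)}\,\bigl\|\pi(g)^{-1}|_W\bigr\|\cdot\sup_{k\in K}\bigl|e^{-2m\rho(H(p^{-1}k))}\bigr|\cdot\sup_{k\in K}\bigl\|\tau(\kappa(p^{-1}k))^{-1}v_0\bigr\| .
\end{equation}
Since $\tau(K)$ is bounded, $\|\pi(g)^{-1}|_W\|$ grows at most exponentially in $|X|$ for $g\in K\exp X$. By Lemma~\ref{lemBus}, the factor of \eqref{eqInt} which depends on $g$ is integrable for large $m$. The two suprema are locally bounded in $p$, so $V_m$ is holomorphic. For $p=\exp(ix)$, (I2) bounds them by a constant multiple of a power of $(\frac\pi2-\rs(\ad x))^{-1}$.

Invariance of the Haar measure gives $V_m(gp)=\pi(g)V_m(p)$. Hence $V_m$ extends the orbit map of $T_mv_0$ and satisfies \eqref{eqK}. For $k\in K$ we have $\Phi(gk)=\Phi(g)$ and $\kappa((gk)^{-1})=k^{-1}\kappa(g^{-1})$, so that $\pi(k)T_mv_0=V_m(k)=T_m\tau(k)v_0$.

Finally, $g\mapsto\pi(g)^{-1}\tau(\kappa(g^{-1}))^{-1}v_0$ is continuous on $G/Z$, grows at most exponentially and equals $v_0$ on $K/Z$. Given $a>0$, Lemma~\ref{lemBus} provides $c>0$ with $\Phi(\exp X)\ge c(1+|X|)$ for $|X|\ge a$. On the other hand $c_m\ge c'e^{-mc/2}$, because $\Phi<c/2$ near $K$. So the region $|X|\ge a$ does not contribute in the limit, and $T_mv_0\to v_0$.
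\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Following \cite{Si24}, the $K$-types of a Harish-Chandra module are assumed to be unitarizable. The space of $K$-finite vectors of $E$ is thus the sum of finite-dimensional isotypic subspaces $W$ to which Proposition~\ref{propK} applies. As $T_m$ is $K$-equivariant, it maps $W$ into itself. As $T_m\to{\rm id}_W$, we have $T_m(W)=W$ for large $m$.
\end{proof}

\begin{rem}
Theorem~\ref{thm3} treats all directions in $\del\Omega_\p$ simultaneously, whereas the dense subspace in Theorem~\ref{thm1} depends on $x$. We leave open whether, for a general Lie group, one dense subspace can serve finitely many commuting elements satisfying \eqref{star}.
\end{rem}

\end{document}
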